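\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,a4wide}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\F{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\Seq{\mathcal{S}}
\newcommand\Pf{\operatorname{Pf}}
\newcommand\cc{\operatorname{cc}}
\newcommand\QTab{\operatorname{QTab}}
\newcommand\Qtab{Q^{\mathrm{tab}}}
\newcommand\vx{\boldsymbol{x}}
\newcommand\va{\boldsymbol{a}}
\newcommand\one{\mathbf{1}}
\newcommand\ext{{\textstyle\bigwedge}}
\newcommand\ol{\overline}

\title{A Short Proof of the Tableau Description\\ of Symplectic $Q$-Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
King and Hamel conjectured, and Okada proved, that the Hall--Littlewood functions of type $C$
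at $t=-1$ are generating functions of symplectic primed shifted tableaux.
We give a short proof, in which the two sides arise as two expansions
of one product in an exterior algebra.
It needs no Pfaffians, symmetric function theory or lattice paths,
and it covers the factorial extension at the same time.
The skew version and the Pieri-type rule are obtained as consequences.
\par
Mathematics Subject Classification (MSC2020): 05E05 (primary), 05A15, 15A75 (secondary)
\end{abstract}

\section{Introduction}

The purpose of this paper is to derive the tableau description of symplectic $Q$-functions
directly from their definition.
These functions come from Macdonald's Hall--Littlewood functions of type $C$ \cite[\S10]{Macdonald00}
at $t=-1$, just as Schur $Q$-functions do in type $A$.
The description was conjectured by King--Hamel \cite[Conjecture~3.1]{KH07}
and proved by Okada \cite{Okada21}, who also found skew and factorial versions.

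We first fix the definitions.
A \emph{strict partition} of length $l=l(\lambda)$ is a sequence of integers
$\lambda=(\lambda_1>\dots>\lambda_l>0)$, and $|\lambda|$ is the sum of its parts.
Let $\vx=(x_1,\dots,x_n)$ and $a_1,a_2,\dots$ be indeterminates.
Throughout the paper $a_0=0$, and we put $\va=(a_0,a_1,\dots)$ and $(x|\va)^r=(x+a_0)\cdots(x+a_{r-1})$.
Let $W_n$ be the group generated by the permutations and inversions of $x_1,\dots,x_n$, and put
$$
\phi_i=\frac{1-tx_i^{-2}}{1-x_i^{-2}}
\prod_{j=i+1}^n
\frac{(1-tx_i^{-1}x_j)(1-tx_i^{-1}x_j^{-1})}{(1-x_i^{-1}x_j)(1-x_i^{-1}x_j^{-1})},
\qquad
v_m(t)=\prod_{j=1}^m\frac{1-t^{2j}}{1-t}.
$$
For a strict partition $\lambda$ of length $l\le n$, the \emph{factorial symplectic $Q$-function} is
$Q^C_\lambda(\vx|\va)=2^l\,\PP^C_\lambda(\vx|\va;-1)$, where
\begin{equation}
\label{eq:HL}
\PP^C_\lambda(\vx|\va;t)
=\frac1{v_{n-l}(t)}\sum_{w\in W_n}
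w\left(\prod_{i=1}^l(x_i|\va)^{\lambda_i}\prod_{i=1}^n\phi_i\right).
\end{equation}
For $l>n$ we set $Q^C_\lambda(\vx|\va)=0$.
The \emph{symplectic $Q$-function} $Q^C_\lambda(\vx)$ is the value at $\va=0$,
and $P^C_\lambda=2^{-l(\lambda)}Q^C_\lambda$.

The shifted diagram $S(\lambda)$ consists of the cells $(i,j)$ with $1\le i\le l(\lambda)$ and $0\le j-i<\lambda_i$.
We call $j-i$ the \emph{content} of $(i,j)$.
If $S(\mu)\subset S(\lambda)$, we write $S(\lambda/\mu)=S(\lambda)\setminus S(\mu)$.
A \emph{symplectic primed shifted tableau} \cite{HK07} of shape $\lambda/\mu$
assigns to each cell of $S(\lambda/\mu)$ one of the letters
$$
1'<1<\ol1{}'<\ol1<\dots<n'<n<\ol n{}'<\ol n
$$
in such a way that
\begin{enumerate}
\item[(T1)] rows and columns are weakly increasing;
\item[(T2)] no primed letter is repeated in a row, and no unprimed letter is repeated in a column;
\item[(T3)] for each $k$, at most one cell of content $0$ holds a letter from $\{k',k,\ol k{}',\ol k\}$.
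\end{enumerate}
Let $\QTab^C_n(\lambda/\mu)$ be the set of these tableaux, taken to be empty if $S(\mu)\not\subset S(\lambda)$.
In a cell of content $d$, the letters $k'$, $k$, $\ol k{}'$, $\ol k$ have the weights
$x_k-a_d$, $x_k+a_d$, $x_k^{-1}-a_d$, $x_k^{-1}+a_d$ respectively,
and $(\vx|\va)^T$ is the product of the weights of all entries of $T$.

\begin{theorem}
\label{thm:main}
(Okada \cite[Theorems~1.1 and 7.1]{Okada21})
Every strict partition $\lambda$ satisfies
$$
Q^C_\lambda(\vx|\va)=\sum_{T\in\QTab^C_n(\lambda/\emptyset)}(\vx|\va)^T.
$$
\end{theorem}

The case $\va=0$ is the King--Hamel conjecture.
In this case our proof rests on the identity
\begin{equation}
\label{eq:intro}
\sum_\lambda Q^C_\lambda(\vx)\,z^{\lambda_1}\wedge\dots\wedge z^{\lambda_{l(\lambda)}}
=(\one+\xi_1)\wedge\dots\wedge(\one+\xi_n)
\end{equation}
in the exterior algebra on a space of truncated power series in $z$, where
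$$
\xi_k=(\Pi_k-1)\,\Pi_{k+1}\cdots\Pi_n,
\qquad
\Pi_k=\frac{(1+x_kz)(1+x_k^{-1}z)}{(1-x_kz)(1-x_k^{-1}z)}.
$$
A one-line computation shows that the product in (\ref{eq:intro}) is symmetric in $x_1,\dots,x_n$,
and then a single coefficient in each degree identifies it with the left hand side.
Expanding the same product one cell at a time produces the tableaux.
The factorial case only requires another basis in place of the powers of $z$.

The only earlier proof that we know is the one in \cite{Okada21};
the intermediate $Q$-functions of Yanagida \cite{Yanagida} build on it.
It takes a Nimmo-type Pfaffian formula, a Schur-type Pfaffian formula
and a two-row generating function from \cite{Okada20}.
It then lifts $Q^C_\lambda$ to the ring of symmetric functions, introduces skew functions,
and applies a Pfaffian minor-summation formula and the Lindstr\"om--Gessel--Viennot lemma.
None of these steps occurs in our proof of Theorem~\ref{thm:main}.
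The one result that we quote is Macdonald's identity \cite[Theorem~2.8]{Macdonald72}
\begin{equation}
\label{eq:Mac}
\sum_{w\in W_n}w(\phi_1\cdots\phi_n)=v_n(t).
\end{equation}
It is the normalization $\PP^C_\emptyset=1$,
and it serves only to cancel the denominator in (\ref{eq:HL}) before we put $t=-1$.

Several ideas are borrowed.
Comparing the two sides one variable at a time, through the determinant $D_{\lambda,\nu}$ of Section~3,
is Okada's plan \cite[Section~4]{Okada21}.
Lemma~\ref{lem:sym} is a standard reduction (compare \cite[Lemma~2.4 and Section~7]{Okada20}),
and the series $e_r$ of Section~2 are, up to normalization, the duals of factorial monomials
used in \cite{Ivanov,Okada20}.
Computing one coefficient and obtaining the others by symmetry is a familiar device
of the algebraic Bethe ansatz (see \cite[Section~4]{BP18}),
and our cell-adding operators follow Fomin--Greene \cite{FG98}.
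The coefficients of the product in (\ref{eq:intro}) are sums of minors,
and such sums were attached to shifted tableaux by lattice path methods in \cite{Stembridge90,FK18}.

Section~2 establishes the product formula, and Section~3 completes the proof of Theorem~\ref{thm:main}.
The last two sections apply these results to give new proofs of two further theorems of \cite{Okada21}:
the skew version (Theorem~\ref{thm:skew}) and the Pieri-type rule (Theorem~\ref{thm:Pieri}).

\section{Product formula for symplectic $Q$-functions}

In this section, we prove the factorial form of (\ref{eq:intro}).

Put $u_i=x_i+x_i^{-1}$.
For $i\ne j$, and for distinct indices $i_1,\dots,i_l\in\{1,\dots,n\}$, let
$$
c_{i,j}=\frac{u_i+u_j}{u_i-u_j},
\qquad
C(i_1,\dots,i_l)=\prod_{k=1}^l\ \prod_{j\notin\{i_1,\dots,i_k\}}c_{i_k,j}.
$$
Since $c_{j,i}=-c_{i,j}$, exchanging two adjacent arguments changes the sign of $C$.
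For functions $f_1,\dots,f_l$ of one variable we may therefore define
\begin{equation}
\label{eq:bracket}
\begin{split}
\langle f_1,\dots,f_l\rangle
&=\sum_{i_1,\dots,i_l\text{ distinct}}C(i_1,\dots,i_l)\,f_1(x_{i_1})\cdots f_l(x_{i_l})
\\
&=\sum_{i_1<\dots<i_l}C(i_1,\dots,i_l)\det\big(f_p(x_{i_q})\big)_{1\le p,q\le l}.
\end{split}
\end{equation}

\begin{lemma}
\label{lem:sym}
If $\lambda$ is a strict partition of length $l$, then
$$
Q^C_\lambda(\vx|\va)=\langle g_{\lambda_1},\dots,g_{\lambda_l}\rangle,
\quad\text{where}\quad
g_r(x)=2\,\frac{x+x^{-1}}{x-x^{-1}}\big((x|\va)^r-(x^{-1}|\va)^r\big).
$$
\end{lemma}

\begin{proof}
Both sides vanish if $l>n$, so let $l\le n$.
The subgroup $W_{n-l}$ acting on $x_{l+1},\dots,x_n$ fixes $\phi_1,\dots,\phi_l$,
and by (\ref{eq:Mac}) the sum of $w(\phi_{l+1}\cdots\phi_n)$ over this subgroup is $v_{n-l}(t)$.
Hence (\ref{eq:HL}) is the sum of $w\big(\prod_{i\le l}(x_i|\va)^{\lambda_i}\phi_i\big)$ over $W_n/W_{n-l}$.
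A coset is specified by the images $x_{i_1}^{\pm1},\dots,x_{i_l}^{\pm1}$ of $x_1,\dots,x_l$.
At $t=-1$ we have $\phi_i=\frac{x_i+x_i^{-1}}{x_i-x_i^{-1}}\prod_{j>i}c_{i,j}$,
and inversions fix every $c_{i,j}$.
Summing over the signs gives the claim.
\end{proof}

Let $\F=\mathbb{Q}(\vx,\va)$.
In $\F[[z]]$ we put
$$
e_r=\frac{z^r}{(1+a_1z)\cdots(1+a_rz)},
\quad
H(y)=\frac{1+yz}{1-yz},
\quad
\Pi_i=H(x_i)H(x_i^{-1}),
\quad
\gamma_i=\Pi_i-1.
$$
Every power series has a unique expansion in $e_0=1,e_1,e_2,\dots$.
Clearing denominators shows that
\begin{equation}
\label{eq:HH}
H(y)H(y')-1=\frac{y+y'}{y-y'}\big(H(y)-H(y')\big).
\end{equation}

\begin{lemma}
\label{lem:series}
Put $\zeta=z/(1+z^2)$.
For $k\ge0$ and $i\ne j$, we have
\begin{gather}
\label{eq:He}
H(y)e_k=e_k+2y\sum_{r>k}(y+a_{k+1})\cdots(y+a_{r-1})\,e_r,
\\
\label{eq:gamma}
\gamma_i=\sum_{r\ge1}g_r(x_i)\,e_r=2\sum_{r\ge1}u_i^r\zeta^r,
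\\
\label{eq:exchange}
\gamma_i\Pi_j=c_{i,j}(\gamma_i-\gamma_j)-\gamma_j.
\end{gather}
\end{lemma}

\begin{proof}
Let $\eta_k=ze_k/(1-yz)$, so that $H(y)e_k=e_k+2y\eta_k$.
From $ze_k=(1+a_{k+1}z)e_{k+1}$ we get $\eta_k=e_{k+1}+(y+a_{k+1})\eta_{k+1}$,
and iteration gives (\ref{eq:He}).
In particular $H(y)=1+2\sum_{r\ge1}(y|\va)^re_r$,
so (\ref{eq:HH}) with $(y,y')=(x_i,x_i^{-1})$ is the first equality in (\ref{eq:gamma}).
The second holds because $\Pi_i=(1+u_i\zeta)/(1-u_i\zeta)$.
Finally, (\ref{eq:HH}) with $(u_i,u_j,\zeta)$ in place of $(y,y',z)$ reads
$\Pi_i\Pi_j-1=c_{i,j}(\gamma_i-\gamma_j)$, and subtracting $\gamma_j$ gives (\ref{eq:exchange}).
\end{proof}

Fix a large integer $N\ge n$ and let $V=\F[[z]]/(z^{N+1})$, a vector space with basis $e_0,\dots,e_N$.
We work in its exterior algebra $\ext V$,
whose unit $\one$ must be distinguished from the vector $e_0=1\in V$.
Juxtaposition always means the product of power series.
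We write $e_\alpha=e_{\alpha_1}\wedge\dots\wedge e_{\alpha_l}$ for a sequence $\alpha=(\alpha_1,\dots,\alpha_l)$,
and define
$$
\Psi_n=(\one+\xi_1)\wedge\dots\wedge(\one+\xi_n),
\qquad
\xi_k=\gamma_k\Pi_{k+1}\cdots\Pi_n\in V.
$$

\begin{prop}
\label{prop:product}
We have
\begin{equation}
\label{eq:product}
\Psi_n
=\sum_{l=0}^n\ \sum_{i_1<\dots<i_l}C(i_1,\dots,i_l)\,\gamma_{i_1}\wedge\dots\wedge\gamma_{i_l}
=\sum_\lambda Q^C_\lambda(\vx|\va)\,e_\lambda,
\end{equation}
where $\lambda$ ranges over the strict partitions with parts at most $N$.
\end{prop}

\begin{proof}
Let $S_n$ act on $V$ and $\ext V$ by permuting $x_1,\dots,x_n$ in the coefficients.
We first show that it fixes $\Psi_n$.
Put $p=\gamma_k\Pi_{k+2}\cdots\Pi_n$ and $q=\gamma_{k+1}\Pi_{k+2}\cdots\Pi_n$.
Then $\xi_{k+1}=q$, and $\xi_k=c_{k,k+1}(p-q)-q$ by (\ref{eq:exchange}).
Hence
$$
(\one+\xi_k)\wedge(\one+\xi_{k+1})=\one+c_{k,k+1}\,(p-q+p\wedge q).
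$$
The transposition $(k,k+1)$ exchanges $p$ and $q$ and negates $c_{k,k+1}$, so it fixes this element.
It also fixes every other factor of $\Psi_n$.

Next, multiply $\gamma_k$ by $\Pi_{k+1},\dots,\Pi_n$ in turn, using (\ref{eq:exchange}) each time.
This gives
$$
\xi_k=c_{k,k+1}\cdots c_{k,n}\,\gamma_k+(\text{an $\F$-linear combination of $\gamma_{k+1},\dots,\gamma_n$}).
$$
The vectors $\gamma_1,\dots,\gamma_n$ are linearly independent,
by the expansion in $\zeta$ in (\ref{eq:gamma}) and the Vandermonde determinant.
So $\Psi_n$ is a unique linear combination of the products
$\gamma_{i_1}\wedge\dots\wedge\gamma_{i_l}$ with $i_1<\dots<i_l$.
As $\xi_{l+1},\dots,\xi_n$ do not involve $\gamma_1,\dots,\gamma_l$,
the product $\gamma_1\wedge\dots\wedge\gamma_l$ arises only from $\xi_1\wedge\dots\wedge\xi_l$,
and its coefficient is $C(1,\dots,l)$.
Applying a permutation that sends $1,\dots,l$ to $i_1,\dots,i_l$, we obtain the first equality.

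The coefficient of $e_\lambda$ in $\gamma_{i_1}\wedge\dots\wedge\gamma_{i_l}$ is
$\det\big(g_{\lambda_p}(x_{i_q})\big)$ by (\ref{eq:gamma}).
So the second equality follows from (\ref{eq:bracket}) and Lemma~\ref{lem:sym}.
\end{proof}

\section{Tableau description}

In this section, we read off a branching rule from $\Psi_n$ and check that tableaux obey the same rule.
We always take $N$ at least as large as the parts of the partitions at hand.

Let $\Seq_l$ be the set of integer sequences $\nu=(\nu_1>\dots>\nu_l\ge0)$.
They correspond to the strict partitions of length $l$ or $l-1$.
A final zero is ignored in $S(\nu)$, $l(\nu)$, $Q^C_\nu$ and the like, but not in $e_\nu$.
For $h\in V$, let $L(h)$ be the algebra endomorphism of $\ext V$ induced by multiplication by $h$ on $V$.
Thus $L(hh')=L(h)L(h')$.
Write $\Pi_ne_k=\sum_r\tau_{r,k}e_r$.
For $\lambda,\nu\in\Seq_l$, the coefficient of $e_\lambda$ in $L(\Pi_n)e_\nu$ is then
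$$
D_{\lambda,\nu}=\det\big(\tau_{\lambda_i,\nu_j}\big)_{1\le i,j\le l}.
$$

\begin{prop}
\label{prop:branch}
Let $n\ge1$ and $\vx'=(x_1,\dots,x_{n-1})$.
If $\lambda$ is a strict partition of length $l$, then
\begin{equation}
\label{eq:branch}
Q^C_\lambda(\vx|\va)=\sum_{\nu\in\Seq_l}D_{\lambda,\nu}\,Q^C_\nu(\vx'|\va).
\end{equation}
\end{prop}

\begin{proof}
By definition $\Psi_n=\big(L(\Pi_n)\Psi_{n-1}\big)\wedge(\one+\gamma_n)$,
while $L(\Pi_n)(\one+e_0)=\one+\gamma_n+e_0$.
Since $e_\lambda$ does not contain $e_0$, it has the same coefficient in $\Psi_n$ as in
$L(\Pi_n)\big(\Psi_{n-1}\wedge(\one+e_0)\big)$.
By Proposition~\ref{prop:product}, the former coefficient is $Q^C_\lambda(\vx|\va)$,
and the degree $l$ part of $\Psi_{n-1}\wedge(\one+e_0)$ is $\sum_{\nu\in\Seq_l}Q^C_\nu(\vx'|\va)e_\nu$.
\end{proof}

Each of the two factors of $L(\Pi_n)=L(H(x_n^{-1}))L(H(x_n))$ accounts for two letters, as follows.

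\begin{lemma}
\label{lem:two}
Let $\lambda,\nu\in\Seq_l$.
The coefficient of $e_\lambda$ in $L(H(y))e_\nu$ is the total weight of the fillings of $S(\lambda/\nu)$
with two letters $k'<k$ that satisfy (T1) and (T2),
where $k'$ and $k$ have weights $y-a_d$ and $y+a_d$ in a cell of content $d$.
It is zero if $S(\nu)\not\subset S(\lambda)$.
\end{lemma}

\begin{proof}
For $0\le d<N$, let $E_d(\theta)$ be the linear map of $V$ that sends $e_d$ to $e_d+\theta e_{d+1}$
and fixes the other basis vectors.
Apply the following maps in the order listed:
$$
E_{N-1}(y-a_{N-1}),\ \dots,\ E_0(y-a_0);
\qquad
E_0(y+a_0),\ \dots,\ E_{N-1}(y+a_{N-1}).
$$
The first group sends $e_d$ to $e_d+(y-a_d)e_{d+1}$,
and the second sends $e_d$ to $\sum_{r\ge d}(y+a_d)\cdots(y+a_{r-1})e_r$.
By (\ref{eq:He}), the composite is multiplication by $H(y)$.

Let $\rho\in\Seq_l$.
If $d$ occurs in $\rho$ and $d+1$ does not, then the map induced by $E_d(\theta)$ on $\ext V$
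sends $e_\rho$ to $e_\rho+\theta e_{\rho^+}$, where $S(\rho^+)$ is $S(\rho)$ with a cell of content $d$ added.
Otherwise it fixes $e_\rho$.
So the required coefficient is a sum over the ways of growing $S(\nu)$ into $S(\lambda)$,
one cell at a time and through shifted diagrams, in two stages.
In the first stage the contents $d$ strictly decrease, and each cell receives $k'$ with weight $y-a_d$.
In the second they strictly increase, and each cell receives $k$ with weight $y+a_d$.

The cells of a skew shifted diagram can be added in a given order exactly when each cell comes after
its left neighbor, which has smaller content, and after its upper neighbor, which has larger content.
Note also that
\begin{equation}
\label{eq:corner}
\parbox{0.8\textwidth}{a skew shifted diagram has two cells of equal content if and only if
it contains three cells of the form $(i,j)$, $(i,j+1)$, $(i+1,j+1)$.}
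\end{equation}
Hence the first stage can add precisely the skew diagrams with no two cells in a row,
and the second precisely those with no two cells in a column, each in one way.
These are the conditions that (T1) and (T2) impose on the primed and unprimed cells.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Qtab_{\lambda/\mu}(\vx|\va)$ be the sum of $(\vx|\va)^T$ over $T\in\QTab^C_n(\lambda/\mu)$,
and let $l=l(\lambda)$ and $n\ge1$.
In such a tableau the letters $n',n,\ol n{}',\ol n$ occupy a diagram $S(\lambda/\nu)$,
and (T3) for $k=n$ says exactly that $l(\nu)\ge l-1$, that is, $\nu\in\Seq_l$.
By Lemma~\ref{lem:two} with $y=x_n$ and then $y=x_n^{-1}$,
the fillings of $S(\lambda/\nu)$ with these four letters have total weight $D_{\lambda,\nu}$.
Therefore
\begin{equation}
\label{eq:tabbranch}
\Qtab_{\lambda/\mu}(\vx|\va)=\sum_{\nu\in\Seq_l}D_{\lambda,\nu}\,\Qtab_{\nu/\mu}(\vx'|\va).
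\end{equation}
For $\mu=\emptyset$ this is the recurrence (\ref{eq:branch}).
Both $Q^C_\lambda$ and $\Qtab_{\lambda/\emptyset}$ equal $\delta_{\lambda,\emptyset}$ when $n=0$,
so the theorem follows by induction on $n$.
\end{proof}

\begin{remark}
\label{rem:P}
A cell of content $0$ is first in its row and last in its column.
Adding or removing the prime on its entry therefore preserves (T1)--(T3),
and it preserves the weight since $a_0=0$.
So $2^{l(\mu)-l(\lambda)}\Qtab_{\lambda/\mu}$ is the generating function of the tableaux
whose entries of content $0$ are unprimed.
For $\mu=\emptyset$ this is the tableau description of $P^C_\lambda$.
\end{remark}

\section{Skew symplectic $Q$-functions}

In this section, we extend Theorem~\ref{thm:main} to skew shapes.
The skew functions are defined in \cite{Okada21} as Pfaffians,
and we only have to see that they inherit the recurrence (\ref{eq:branch}) from their entries.

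Put $Q^C_{(0)}=1$, $Q^C_{(r)}=0$ for $r<0$, and $Q^C_{(r,0)}=Q^C_{(r)}$ for $r>0$,
and extend $Q^C_{(r,s)}$ skew-symmetrically to all $r,s\ge0$.
For $r,k\ge0$, put
$$
R_{r/k}(\vx|\va)=Q^C_{(r-k)}(\vx|0,a_{k+1},a_{k+2},\dots).
$$
For sequences $\alpha=(\alpha_1,\dots,\alpha_l)$ and $\beta=(\beta_1,\dots,\beta_m)$
of nonnegative integers with $l+m$ even, let
$$
[\alpha;\beta]=\Pf\begin{pmatrix}K&M\\-{}^t\!M&O\end{pmatrix},
\qquad
K=\big(Q^C_{(\alpha_i,\alpha_j)}\big)_{i,j\le l},
\quad
M=\big(R_{\alpha_i/\beta_{m+1-j}}\big)_{i\le l,\ j\le m}.
$$
For strict partitions $\lambda$ and $\mu$, the skew function is $Q^C_{\lambda/\mu}=[\lambda;\beta]$,
where $\beta$ is $\mu$ or $(\mu,0)$ as parity requires.

\begin{theorem}
\label{thm:skew}
(Okada \cite[Theorems~4.2 and 7.10]{Okada21})
All strict partitions $\lambda$ and $\mu$ satisfy
$$
Q^C_{\lambda/\mu}(\vx|\va)=\sum_{T\in\QTab^C_n(\lambda/\mu)}(\vx|\va)^T.
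$$
The same holds for $P^C_{\lambda/\mu}=2^{l(\mu)-l(\lambda)}Q^C_{\lambda/\mu}$
if the entries of content $0$ are required to be unprimed.
\end{theorem}

\begin{proof}
By Remark~\ref{rem:P} it suffices to treat $Q^C_{\lambda/\mu}$.
If $n=0$, then $K=O$ and $R_{r/k}=\delta_{r,k}$.
The matrix then has a zero row unless $\lambda=\mu$, in which case it is antidiagonal with Pfaffian $1$.
So it remains to show that $Q^C_{\lambda/\mu}$ satisfies (\ref{eq:tabbranch}).

Since $\xi_1+\dots+\xi_n=\Pi_1\cdots\Pi_n-1$ and $N$ is arbitrary,
the degree one part of (\ref{eq:product}) gives
\begin{equation}
\label{eq:onerow}
\Pi_1\cdots\Pi_n=1+\sum_{i=1}^n\gamma_i\prod_{j\ne i}c_{i,j}=\sum_{r\ge0}Q^C_{(r)}(\vx|\va)\,e_r.
\end{equation}
Replacing $\va$ by $(0,a_{k+1},a_{k+2},\dots)$ turns $e_r$ into $e_{k+r}/e_k$.
Hence $\Pi_1\cdots\Pi_ne_k=\sum_rR_{r/k}(\vx|\va)e_r$, and this yields the first of the relations
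\begin{equation}
\label{eq:entries}
R_{r/k}(\vx|\va)=\sum_{p\ge0}\tau_{r,p}R_{p/k}(\vx'|\va),
\qquad
Q^C_{(r,s)}(\vx|\va)=\sum_{p,q\ge0}\tau_{r,p}\tau_{s,q}Q^C_{(p,q)}(\vx'|\va),
\end{equation}
where $r,s\ge1$.
The second is (\ref{eq:branch}) for $l=2$.
Now let $l=l(\lambda)$.
In each term of the Pfaffian $[\lambda;\beta]$, each $\lambda_i$ occurs in exactly one factor.
Since $[\alpha;\beta]$ is alternating in $\alpha$, substitution of (\ref{eq:entries}) gives
$$
[\lambda;\beta](\vx)
=\sum_{\alpha_1,\dots,\alpha_l\ge0}\tau_{\lambda_1,\alpha_1}\cdots\tau_{\lambda_l,\alpha_l}\,[\alpha;\beta](\vx')
=\sum_{\nu\in\Seq_l}D_{\lambda,\nu}\,[\nu;\beta](\vx').
$$

We finish by checking that $[\nu;\beta]=Q^C_{\nu/\mu}$.
This is the definition if $\nu$ has no zero entry, so let $\nu=(\rho,0)$.
Note that $Q^C_{(\rho_i,0)}=R_{\rho_i/0}$ and $R_{0/\mu_j}=0$.
If $\beta=\mu$, this shows that $[\nu;\beta]$ and $[\rho;(\mu,0)]$ are Pfaffians of the same matrix.
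If $\beta=(\mu,0)$, subtract row and column $l$ from row and column $l+1$.
The only nonzero entry left in column $l+1$ is $R_{0/0}=1$, in row $l$,
and expansion along this column gives $[\rho;\mu]$.
In both cases we obtain $Q^C_{\rho/\mu}$.
\end{proof}

\begin{remark}
In \cite{Okada21} the entries of $K$ and $M$ are written as explicit polynomials
in the coefficients $q_r$ of $F(z)=\Pi_1\cdots\Pi_n=\sum_rq_rz^r$.
For completeness we verify that they agree with ours.
Let $\va=0$.
Then $Q^C_{(r)}=q_r$ by (\ref{eq:onerow}).
By (\ref{eq:onerow}) and (\ref{eq:entries}), the series $G_n=\sum_{r,s\ge0}Q^C_{(r,s)}(\vx)z^rw^s$ satisfies
$G_n=\Pi_n(z)\Pi_n(w)G_{n-1}+\Pi_n(z)-\Pi_n(w)$.
Using (\ref{eq:HH}) with $(\zeta(z),\zeta(w),u_n)$ in place of $(y,y',z)$, we find by induction that
$$
G_n=\frac{(z-w)(1-zw)}{(z+w)(1+zw)}\big(F(z)F(w)-1\big).
$$
Expanding the fraction in powers of $w$ gives, for $r>s>0$, the expression used in \cite{Okada21}:
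$$
Q^C_{(r,s)}=q_rq_s+2\sum_{k=1}^s(-1)^k\Big(q_{r+k}+2\sum_{i=1}^{k-1}q_{r+k-2i}+q_{r-k}\Big)q_{s-k}.
$$
For general $\va$ the expression used there is
$\sum_{l(\nu)=l(\lambda)}\det(d_{\lambda_i,\nu_j})\,Q^C_\nu(\vx)$, where $(x|\va)^r=\sum_kd_{r,k}x^k$.
This equals $Q^C_\lambda(\vx|\va)$ by Lemma~\ref{lem:sym},
because the bracket (\ref{eq:bracket}) is multilinear and alternating.
\end{remark}

\section{Pieri-type rule}

In this section, we take $\va=0$ and deduce the Pieri-type rule
from (\ref{eq:onerow}) and Lemma~\ref{lem:two}.
As in \cite[Section~5]{Okada21}, the coefficients are first collected in a determinant;
we then evaluate it by the Cauchy--Binet formula.
We write $\lambda\succ\kappa$ if $\lambda_1\ge\kappa_1\ge\lambda_2\ge\kappa_2\ge\cdots$,
and $\cc(\lambda/\kappa)$ for the number of connected components of $S(\lambda/\kappa)$.

\begin{theorem}
\label{thm:Pieri}
(Okada \cite[Theorem~5.1]{Okada21})
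Let $\mu$ be a strict partition and $r\ge1$.
For every $n$,
$$
P^C_\mu(\vx)P^C_{(r)}(\vx)
=\sum_{\lambda,\kappa}2^{\cc(\lambda/\kappa)+\cc(\mu/\kappa)+l(\kappa)-l(\mu)-1}\,P^C_\lambda(\vx),
$$
summed over the strict partitions $\lambda$, $\kappa$ with
$l(\lambda)-l(\mu)\in\{0,1\}$, $\lambda\succ\kappa$, $\mu\succ\kappa$ and $|\lambda|+|\mu|-2|\kappa|=r$.
\end{theorem}

\begin{proof}
Put $m=l(\mu)$, $f_p=g_p/2$ and $\Pi=H(x)H(x^{-1})$, so that $P^C_\mu=\langle f_{\mu_1},\dots,f_{\mu_m}\rangle$.
Multiply the first sum in (\ref{eq:bracket}) by $\Pi_1\cdots\Pi_n$,
and in each term apply the first equality of (\ref{eq:onerow}) to the variables other than $x_{i_1},\dots,x_{i_m}$.
We get
\begin{equation}
\label{eq:Pieri}
P^C_\mu\cdot\Pi_1\cdots\Pi_n
=\langle f_{\mu_1}\Pi,\dots,f_{\mu_m}\Pi\rangle+\langle f_{\mu_1}\Pi,\dots,f_{\mu_m}\Pi,\Pi-1\rangle.
\end{equation}
Write $H(x)=\sum_jh_jx^j$, so that $h_0=1$, $h_j=2z^j$ for $j>0$ and $h_j=0$ for $j<0$.
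Put $\epsilon_0=2$ and $\epsilon_k=1$ for $k>0$.
We claim that
$$
\Pi-1=\sum_{p\ge1}b_{p,0}f_p,
\qquad
f_q\Pi=\sum_{p\ge1}b_{p,q}f_p\quad(q\ge1),
\qquad\text{where}\quad
b_{p,q}=\sum_{k\ge0}\frac{\epsilon_q}{\epsilon_k}\,h_{p-k}h_{q-k}.
$$
The first expansion is (\ref{eq:gamma}).
As $(x^q-x^{-q})\Pi$ changes sign under $x\mapsto x^{-1}$,
the coefficient of $f_p$ in $f_q\Pi$ is that of $x^p$ in $(x^q-x^{-q})\Pi$, namely
$\sum_{k\in\mathbb{Z}}h_{p-k}h_{q-k}-\sum_{j\ge0}h_{p+q+j}h_j$.
The terms with $k=-j<0$ cancel, and $h_{p+q}=h_ph_q/2$.
This proves the claim.

Now expand the brackets in (\ref{eq:Pieri}), which are multilinear and alternating.
We obtain a combination of the $P^C_\lambda$ with $l=l(\lambda)\in\{m,m+1\}$.
If $\mu$ is regarded as an element of $\Seq_l$, the coefficient of $P^C_\lambda$ is
$$
\det\big(b_{\lambda_i,\mu_j}\big)_{1\le i,j\le l}
=\sum_{\kappa\in\Seq_l}2^{l(\kappa)-l(\mu)}
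\det\big(h_{\lambda_i-\kappa_j}\big)\det\big(h_{\mu_i-\kappa_j}\big)
$$
by the Cauchy--Binet formula.
By Lemma~\ref{lem:two}, $\det(h_{\lambda_i-\kappa_j})$ is $z^{|\lambda|-|\kappa|}$ times
the number of fillings of $S(\lambda/\kappa)$ with $k'<k$ that satisfy (T1) and (T2).
These conditions say that a cell with a left neighbor is unprimed and a cell with a lower neighbor is primed.
By (\ref{eq:corner}) they can be met exactly when the contents are distinct, that is, when $\lambda\succ\kappa$.
Each component is then a ribbon with one unconstrained cell, so there are $2^{\cc(\lambda/\kappa)}$ fillings.
The same applies to $\mu$.
Since $\Pi_1\cdots\Pi_n=1+2\sum_{r\ge1}P^C_{(r)}z^r$ by (\ref{eq:onerow}),
the theorem follows by taking the coefficient of $z^r$ in (\ref{eq:Pieri}).
\end{proof}

\end{document}
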